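\documentclass[12pt]{amsart}

\title{Linking graphs and strand diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\hG{\widehat{\Gamma}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Baader, Lewark and Liechti that a prime positive braid link can be recovered from its linking graph. The link is obtained directly, by lifting a plane curve drawn around the graph to three-space. The same curve also gives a quick construction of checkerboard open books.
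\end{abstract}

\maketitle

\section{Introduction}

A positive braid word is a pattern of crossings in the plane, and much of the topology of its closure can be read from this pattern. For instance, the closure is fibred as soon as the pattern is connected~\cite{Sta}, and it is composite only if the pattern visibly decomposes~\cite{Cro}. Baader, Lewark and Liechti~\cite{BLL} showed that a part of the pattern already determines the link. Replace each crossing by a horizontal rung between two vertical posts, so that the word becomes a wall of bricks. The linking graph has a vertex for each brick and an oriented edge for each pair of interlocking bricks, see Figure~\ref{fig:brick}. It remembers its embedding in the plane, but neither the number of strands nor the vertical direction. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[\cite{BLL}]\label{braidthm}
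If the linking graphs of two prime positive braid words are isotopic as oriented plane graphs, then the closures of the two braids are isotopic as oriented links.
\end{theorem}

The original proof writes the monodromy of the link as a product of Dehn twists and rebuilds the fibre surface from the graph. It then shows, using results of Shi~\cite{Shi} and Pretzel~\cite{Pre}, that the graph determines the product up to conjugation. Our proof needs no surfaces and no monodromy. We add edges from the graph to infinity until incoming and outgoing edges alternate at every vertex, and we lift the medial curve of the resulting graph to $\R^3$ by means of its tangent direction. Different choices of the added edges change the curve by Reidemeister moves of the second kind, which lift to isotopies. For one particular choice, the lift is visibly the closed braid.

In~\cite{BLL}, Theorem~\ref{braidthm} is deduced from a statement on a larger class of plane graphs, whose definition we recall in Section~\ref{sec:books}. Although we do not need that statement, the medial curve gives a short proof of it as well.

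\begin{theorem}[\cite{BLL}]\label{graphthm}
With each connected checkerboard graph one can associate an open book, well defined up to equivalence, whose binding is a strongly quasipositive fibred link in $S^3$. For the linking graph of a prime positive braid word, the binding is the closure of the braid.
\end{theorem}

Our tools are not new. Lifting plane curves to links goes back to A'Campo~\cite{AC}. The oriented version, with its invariance under tangencies of oppositely directed arcs, is due to Gibson and Ishikawa~\cite{GI}. Our curves are Postnikov's alternating strand diagrams~\cite{Pos}. Their lifts are the plabic links of Shende, Treumann, Williams and Zaslow~\cite{STWZ} and of Fomin, Pylyavskyy, Shustin and Thurston~\cite{FPST}; see also~\cite{GL}, and~\cite{FIL} for the passage from plane oriented graphs to plabic graphs. In that language, a brick diagram is a plabic fence, and fences are known to yield positive braid closures~\cite{STWZ,FPST,CL}. Proposition~\ref{prop:closure} is a version of this fact, which we prove from scratch. What we add is the observation that the lift depends on the linking graph alone, so that Theorem~\ref{braidthm} follows at once.

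The next section introduces completions of plane graphs, and Section~\ref{sec:strands} turns them into links. The proof of Theorem~\ref{braidthm} is finished in Section~\ref{sec:proof}. Section~\ref{sec:books} is only concerned with Theorem~\ref{graphthm}. We close with a problem in Section~\ref{sec:perspectives}.

\section{Brick diagrams, linking graphs and completions}\label{sec:defs}

Let $\beta$ be a word in the positive generators $\sigma_1,\ldots,\sigma_{n-1}$ of the braid group $B_n$. We read $\beta$ from top to bottom and orient its strands downwards. The \emph{brick diagram} of $\beta$ consists of the \emph{posts} $\{k\}\times[0,1]$, for $k=1,\ldots,n$, and of a horizontal \emph{rung} between the posts $k$ and $k+1$ for each letter $\sigma_k$. The rungs have distinct heights in $(0,1)$. The bounded regions are called \emph{bricks}, and those between two given posts form a \emph{column}.

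The \emph{linking graph} of $\beta$ is the oriented plane graph with one vertex in each brick and with the following edges. Two bricks with a common rung are joined by an edge pointing downwards. Two bricks in neighbouring columns whose vertical sides overlap, neither containing the other, are joined by an edge from the lower brick to the higher one.

The closure of $\beta$ is prime (in particular, non-split and non-trivial) exactly when every generator occurs in $\beta$ and the linking graph is non-empty and connected~\cite{Cro}. We then call $\beta$ \emph{prime}; this combinatorial condition is all we use. If $\sigma_1$ or $\sigma_{n-1}$ occurs only once, we may delete its rung and the outer post. This is a Markov move, and it does not affect the linking graph. So we assume throughout that the first and the last column contain bricks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,>=stealth]
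\foreach \x in {0,2,4} {\draw (\x,0)--(\x,5);}
\draw (0,4)--(2,4) (0,2)--(2,2) (2,3)--(4,3) (2,1)--(4,1);
\foreach \x/\y in {0/4,0/2,2/3,2/1} {\filldraw (\x,\y) circle (.09);}
\foreach \x/\y in {2/4,2/2,4/3,4/1} {\filldraw[fill=white] (\x,\y) circle (.09);}
\node[rectangle,fill=red,inner sep=2.2pt] (A) at (1,3) {};
\node[rectangle,fill=red,inner sep=2.2pt] (B) at (3,2) {};
\draw[red,very thick,->] (B)--(A);
\draw[red,dashed,->] (1,5)--(A);
\draw[red,dashed,->] (A)--(1,0);
\draw[red,dashed,->] (A)--(2.5,3.75)--(2.5,5);
\draw[red,dashed,->] (3,5)--(B);
\draw[red,dashed,->] (B)--(3,0);
\draw[red,dashed,->] (1.5,0)--(1.5,1.25)--(B);
\begin{scope}[xshift=7cm]
\foreach \x in {0,2,4} {\draw[gray!45] (\x,0)--(\x,5);}
\draw[gray!45] (0,4)--(2,4) (0,2)--(2,2) (2,3)--(4,3) (2,1)--(4,1);
\draw[very thick,rounded corners,->]
  (.2,5)--(.2,4.4)--(3.8,2.6)--(3.8,1.4)--(2.2,.6)--(2.2,0);
\draw[very thick,rounded corners,->]
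  (1.8,5)--(1.8,4.4)--(.2,3.6)--(.2,2.4)--(3.8,.6)--(3.8,0);
\draw[very thick,rounded corners,->]
  (3.8,5)--(3.8,3.4)--(.2,1.6)--(.2,0);
\draw[blue,->] (-.2,0)--(-.2,5);
\draw[blue,->] (4.2,0)--(4.2,5);
\draw[blue,rounded corners=2pt,->]
  (1.8,0)--(1.8,1.2)--(2.2,1.8)--(2.2,2.2)--(1.8,2.8)--(1.8,3.2)--(2.2,3.8)--(2.2,5);
\foreach \x in {0,2,4} {
  \draw (\x+.2,5) arc (0:180:.2);
  \draw (\x-.2,0) arc (180:360:.2);}
\end{scope}
\end{tikzpicture}
\caption{Left: the brick diagram of $\sigma_1\sigma_2\sigma_1\sigma_2$, its linking graph (one edge) and the legs of $\hG_\beta$ (dashed). Right: the strand diagram, with the descending strands drawn thick.}
\label{fig:brick}
\end{figure}

We regard plane graphs as lying in $S^2=\R^2\cup\{\infty\}$. A \emph{corner} is a sector between two consecutive edges at a vertex.

\begin{definition}
Let $\Gamma$ be a finite connected oriented plane graph. A \emph{completion} of $\Gamma$ is an oriented graph $\hG\subset S^2$ obtained by adding the vertex $\infty$ and a non-empty set of edges between $\infty$ and vertices of $\Gamma$, called \emph{legs}, so that incoming and outgoing edges alternate around every vertex of $\Gamma$.
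\end{definition}

The legs cut the unbounded region of $\Gamma$ into discs, each with a single corner at $\infty$. By the alternation at the other corners, the boundary of such a disc is coherently oriented. Hence the edges alternate around $\infty$, too, and every region of $\hG$ is a disc with coherently oriented boundary.

A brick diagram provides a completion of its linking graph. Colour the left end of each rung black and the right end white. A \emph{segment} is a rung, or a piece of a post between two consecutive coloured points. It is \emph{mixed} if its ends have different colours. Place a vertex in each brick and one at $\infty$, and draw a dual edge across each mixed segment, oriented so that the black end is on its right. Call the resulting graph $\hG_\beta$.

\begin{lemma}\label{lem:dual}
If $\beta$ is prime, then $\hG_\beta$ is a completion of its linking graph $\Gamma$.
\end{lemma}

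\begin{proof}
Every rung is mixed, and its dual edge points downwards. If two bricks meet along a post, the side of the left one has white ends and the side of the right one has black ends. So their common segment is mixed exactly when neither side contains the other. Its lower end then belongs to a rung of the higher brick, which makes the dual edge point to that brick. Thus deleting $\infty$ from $\hG_\beta$ leaves $\Gamma$.

Along the boundary of a brick, changes from black to white alternate with changes from white to black. Hence incoming and outgoing edges alternate. The top rung of a column gives a leg.

It remains to exclude loops at $\infty$, by checking that every segment borders a brick. Since $\Gamma$ is connected, every column contains a brick, and every inner post is crossed by an edge of $\Gamma$. The first fact settles the rungs and the two outer posts. On an inner post, the bricks to the left cover the interval spanned by the white points, and those to the right cover the interval spanned by the black points. By the second fact these intervals overlap, so they cover all segments of the post.
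\end{proof}

\section{Strand diagrams and their links}\label{sec:strands}

Let $\hG$ be a completion of $\Gamma$. Across each corner of $\hG$, including those at $\infty$, draw an arc from the midpoint of the incoming edge to the midpoint of the outgoing edge. At each midpoint two arcs arrive and two leave; let them form a transverse double point. The result is an oriented immersed closed curve $P\subset\R^2$, possibly with several components, which we call the \emph{strand diagram} of $\hG$. The arcs in one region of $\hG$ bound a \emph{polygon}, and run around it in the same sense as the boundary of the region.

Translate $P$ into the half-plane $H=\{(x,y)\mid x>0\}$, and view unit tangent vectors as complex numbers $u$ with $|u|=1$. The map
\[
(x,y,u)\longmapsto (w,y)=(xu,y)\in\C\times\R=\R^3
\]
identifies the unit tangent bundle of $H$ with the complement of the vertical axis in $\R^3$. The \emph{lift} of $P$ is the image of the set of its positive unit tangent vectors. It is an oriented link, since $P$ never passes twice through a point in the same direction. Any regular homotopy of $P$ in $H$ that preserves this property lifts to an isotopy of links.

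\begin{lemma}\label{lem:legs}
The oriented link type $L(\Gamma)$ of the lift depends only on the isotopy class of the oriented plane graph $\Gamma$, and not on the completion.
\end{lemma}

\begin{proof}
An isotopy of the strand diagram can be translated into $H$, where it lifts. So we only have to compare two completions of the same graph.

A completion is determined up to isotopy by its sequence of legs in each corner of the unbounded region of $\Gamma$. This sequence alternates, and the two edges bounding the corner prescribe how it begins and ends. (If $\Gamma$ is a point, it is a cyclic alternating sequence.) Therefore any two completions are related by inserting and deleting pairs of adjacent, oppositely oriented legs.

Insert such a pair at a vertex $v$, inside a region of $\hG$. The effect on $P$ is to push the arc at $v$ across the polygon of that region and over the arc at $\infty$, see Figure~\ref{fig:move}. The boundary of the polygon is coherently oriented, so the two arcs run in opposite directions at the moment when they touch. Hence this homotopy lifts to an isotopy.
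\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,>=stealth]
\foreach \s in {0,6} {
\begin{scope}[xshift=\s cm]
\draw[red,->,shorten >=3pt] (-1.8,.6)--(0,0);
\draw[red,->] (0,0)--(1.8,.6);
\draw[red,->,shorten >=3pt] (1.8,2.4)--(0,3);
\draw[red,->] (0,3)--(-1.8,2.4);
\fill[red] (0,0) circle (.07);
\fill[red] (0,3) circle (.07);
\node[below] at (0,-.05) {$v$};
\node[above] at (0,3.05) {$\infty$};
\end{scope}}
\draw[very thick,->] (-1.2,.4) .. controls (-.6,1.2) and (.6,1.2) .. (1.2,.4);
\draw[very thick,->] (1.2,2.6) .. controls (.6,1.8) and (-.6,1.8) .. (-1.2,2.6);
\draw[<->] (2.5,1.5)--(3.5,1.5);
\begin{scope}[xshift=6cm]
\draw[red,dashed,->,shorten >=3pt] (0,0) .. controls (-.955,.8) and (-.955,2.2) .. (0,3);
\draw[red,dashed,->,shorten >=3pt] (0,3) .. controls (.955,2.2) and (.955,.8) .. (0,0);
\draw[very thick,->] (-1.2,.4) .. controls (-.6,2.5) and (.6,2.5) .. (1.2,.4);
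\draw[very thick,->] (1.2,2.6) .. controls (.6,.5) and (-.6,.5) .. (-1.2,2.6);
\end{scope}
\end{tikzpicture}
\caption{Inserting a pair of legs.}
\label{fig:move}
\end{figure}

\section{Proof of Theorem~\ref{braidthm}}\label{sec:proof}

By Lemma~\ref{lem:legs}, the theorem is a consequence of the following statement.

\begin{proposition}\label{prop:closure}
If $\Gamma$ is the linking graph of a prime positive braid word $\beta$, then $L(\Gamma)$ is the closure of $\beta$.
\end{proposition}

\begin{proof}
We use the completion $\hG_\beta$ of Lemma~\ref{lem:dual} and first draw its strand diagram $P$, see Figure~\ref{fig:brick}. Cut the brick diagram at the midpoints of all mixed segments. Each piece is a \emph{comb}: an interval of a post carrying points of a single colour, with half-rungs as teeth. The teeth of a black comb point to the right, those of a white comb to the left.

By duality, each region of $\hG_\beta$ contains exactly one comb. We may therefore draw its polygon as a thin neighbourhood of that comb, tapering to a point at each cut. The boundary runs clockwise around a black comb and anticlockwise around a white one. In both cases it descends along the toothed side and ascends along the other side, and we may take the height to be strictly monotone on each side. At the midpoint of a rung, two descending arcs cross. At a cut on a post, a descending arc crosses an ascending one. Thus $P$ consists of
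\begin{itemize}
\item $n$ descending strands, which form the usual projection of $\beta$;
\item $n$ pairwise disjoint ascending strands, one along each post;
\item $2n$ U-turns, which we draw as small semicircles around the ends of the posts, outside the strip $0<y<1$.
\end{itemize}

Now lift these pieces. The descending strands lift to a braid in the half-space $\im w<0$. Its projection to $H$ is the projection of $\beta$, and the remaining coordinate is the angle of $u$. At every crossing, the strand heading left has $\re w<0$ and the strand heading right has $\re w>0$. Seen from the side $\re w<0$, this braid is therefore $\beta$, with all crossings positive. The ascending strands lift to a braid in the half-space $\im w>0$, which is trivial since its projection has no crossings.

The U-turn at the top of the $k$-th post lifts to an arc close to a horizontal semicircle of radius $k$ around the vertical axis. This arc joins the $k$-th top ends of the two braids, passing through $\re w>0$ or $\re w<0$ according to the sense of the turn. Swing each of these $n$ arcs upwards by a right angle, about the line $\{\re w=0,\ y=1\}$ containing their endpoints. They move in disjoint spherical shells, above the two braids, so this is an isotopy. Swing the $n$ bottom arcs downwards in the same way. We obtain the standard picture of the closure of $\beta$.
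\end{proof}

\begin{remark}
The symmetries found in~\cite[Section~6]{BLL} become rigid motions here. The reflection $y\mapsto -y$ of $H$ lifts to the rotation $(w,y)\mapsto(\overline{w},-y)$, so a graph and its mirror image have the same link. Reversing all edges reverses $P$. This rotates the lift by $w\mapsto -w$ and reverses its orientation, so it yields the inverse link.
\end{remark}

\section{Checkerboard open books}\label{sec:books}

In this section we prove Theorem~\ref{graphthm}. Following~\cite{BLL}, a finite simple oriented plane graph $\Gamma$ is a \emph{checkerboard graph} if
\begin{enumerate}
\item each bounded region is bounded by an oriented induced cycle, and
\item some set $M$ of edges meets each of these boundaries in exactly one edge, and meets every oriented cycle without containing it.
\end{enumerate}
Let $\Gamma$ be a connected checkerboard graph with $N$ vertices. By (1), it has a completion $\hG$: put a leg into each corner whose edges both point inwards or both outwards, and add a pair of legs if there is no such corner.

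We use two standard facts; the second is part of the original proof as well.
\begin{itemize}
\item[(A)] A \emph{positive stabilisation} of an open book attaches a $1$-handle to the page and composes the monodromy with a right-handed Dehn twist along a curve running once over the handle. It amounts to plumbing a positive Hopf band, so it preserves the ambient manifold~\cite{Et} and, in $S^3$, the quasipositivity of the page~\cite{Ru}.
\item[(B)] For a positive braid word containing every generator, Seifert's algorithm yields a fibre surface. Each brick defines a curve on it, running through the bands of its two rungs. The monodromy is the composition of the right-handed twists along these curves, written column by column, and from top to bottom in each column~\cite{Sta,Gab}; see also~\cite[Section~3]{BD}.
\end{itemize}

\subsection{The page}
Join the polygons of the strand diagram $P$ by a half-twisted band at each double point. This gives an abstract surface $\Sigma$, with one band for each edge of $\hG$. Since the two polygons at a double point have opposite senses, $\Sigma$ has an orientation inducing that of $P$ on its boundary. For a vertex $v$ of $\Gamma$, let $\gamma_v\subset\Sigma$ be the simple closed curve that runs anticlockwise around $v$, along the arcs at $v$ and once through the band of each edge at $v$. Let $T_v$ be the right-handed twist along $\gamma_v$. The curves of non-adjacent vertices are disjoint, so their twists commute.

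The move in Figure~\ref{fig:move} cuts a polygon along an arc meeting only $\gamma_v$, and reconnects the two halves by a strip. Hence $\Sigma$ and the curves $\gamma_v$ do not depend on the completion, up to orientation-preserving homeomorphism.

\subsection{The monodromy}
Given an enumeration $v_1,\ldots,v_N$ of the vertices of $\Gamma$, call an edge $v_i\to v_j$ a \emph{descent} if $i>j$. The enumeration is \emph{admissible} if the boundary of each bounded region contains exactly one descent. The uniqueness argument below is the height function method of Propp~\cite{Pro}, applied to Pretzel's moves~\cite{Pre}.

\begin{lemma}\label{lem:order}
Admissible enumerations exist, and the conjugacy class of $\varphi=T_{v_1}\circ\cdots\circ T_{v_N}$ is the same for all of them.
\end{lemma}

\begin{proof}
Reverse the edges of $M$, and suppose that the new graph has an oriented cycle. Replace each reversed edge of this cycle by the rest of the boundary of an adjacent bounded region. This gives an oriented closed walk in $\Gamma$ avoiding $M$, contrary to (2). So the new graph is acyclic, and some enumeration has $M$ as its set of descents.

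Let $m$ and $m'$ be the indicator functions of the descents of two admissible enumerations. Since $m'-m$ sums to zero around every bounded region, there is an integer function $h$ on the vertices with
\[
m'(e)-m(e)=h(v)-h(u)\qquad\text{for every edge } e\colon u\to v.
\]
We use induction on $\max h-\min h$. If $h$ is constant, adjacent vertices come in the same order in both enumerations, so the two products are equal. Otherwise, let $A$ be the set where $h$ is maximal. Then $m=0$ on the edges entering $A$, and $m=1$ on those leaving it. So in the first enumeration, each vertex of $A$ comes after all its neighbours outside $A$, and we may commute the twists of $A$ to the end of the product. Now conjugate them to the front. The new enumeration is admissible, and $h$ has decreased by one on $A$.
\end{proof}

We have thus associated an open book $(\Sigma,\varphi)$ with $\Gamma$. Up to orientation conventions, it is the one constructed in~\cite[Section~4]{BLL}: a neighbourhood of the curves $\gamma_v$ is a union of annuli plumbed along $\Gamma$, and the rest of $\Sigma$ consists of a collar and one disc for each bounded region.

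\subsection{The binding}
Choose a spanning tree of $\hG$ rooted at $\infty$, and list the vertices of $\Gamma$ as $z_1,\ldots,z_N$, each after its parent. Let $a_j$ be the co-core of the band of the edge from $z_j$ to its parent. It meets $\gamma_{z_j}$ once and misses $\gamma_{z_l}$ for all $l>j$. Let $\Sigma_j$ be $\Sigma$ cut along $a_1,\ldots,a_j$, and let $\varphi_j$ be the product $\varphi$ with the twists of $z_1,\ldots,z_j$ omitted. After a cyclic permutation of the factors, $(\Sigma_{j-1},\varphi_{j-1})$ is a positive stabilisation of $(\Sigma_j,\varphi_j)$. The last page $\Sigma_N$ is a disc, because the edges outside a spanning tree are dual to a spanning tree of the dual graph. By (A), the binding of $(\Sigma,\varphi)$ is a strongly quasipositive fibred link in $S^3$.

Finally, let $\Gamma$ be the linking graph of a prime word $\beta$, and use the completion $\hG_\beta$. The polygons along one post, with the bands between them, form a disc. The bands of the rungs are attached to the descending part of its boundary, in the order of their heights. Hence $\Sigma$ is, as an oriented surface, the Seifert surface in (B), and the $\gamma_v$ are the curves of the bricks. A bounded region of $\Gamma$ surrounds a comb, so its boundary consists of a downward path in one column and a single vertex in a neighbouring column. In the enumeration given by (B), exactly one of the two edges at that vertex is a descent, and the path contains none. So this enumeration is admissible, and $(\Sigma,\varphi)$ is the open book of the closure of $\beta$. This proves Theorem~\ref{graphthm}.\qed

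\section{Perspectives}\label{sec:perspectives}

For a linking graph $\Gamma$, both the lift $L(\Gamma)$ and the binding of the checkerboard open book are the closed braid. We have not compared the two links for other graphs.

\begin{problem}
Is $L(\Gamma)$ the binding of $(\Sigma,\varphi)$ for every connected checkerboard graph $\Gamma$?
\end{problem}

A positive answer would give explicit pictures of all checkerboard graph links, as asked for in~\cite[Section~8]{BLL}.

\begin{thebibliography}{99}

\bibitem{AC}
N.~A'Campo: \emph{Generic immersions of curves, knots, monodromy and gordian number}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.~\textbf{88} (1998), 151--169.

\bibitem{BD}
S.~Baader, P.~Dehornoy: \emph{Trefoil plumbing}, Proc.\ Amer.\ Math.\ Soc.~\textbf{144} (2016), 387--397.

\bibitem{BLL}
S.~Baader, L.~Lewark, L.~Liechti: \emph{Checkerboard graph monodromies}, Enseign.\ Math.~\textbf{64} (2018), no.~1/2, 65--88, arXiv:1706.09210.

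\bibitem{CL}
R.~Casals, W.~Li: \emph{Conjugate fillings and Legendrian weaves}, arXiv:2210.02039.

\bibitem{Cro}
P.~Cromwell: \emph{Positive braids are visually prime}, Proc.\ London Math.\ Soc.~(3)~\textbf{67} (1993), no.~2, 384--424.

\bibitem{Et}
J.~Etnyre: \emph{Lectures on open book decompositions and contact structures}, Clay Math.\ Proc.~\textbf{5} (2006), 103--141.

\bibitem{FIL}
S.~Fomin, K.~Igusa, K.~Lee: \emph{Universal quivers}, arXiv:2003.01244.

\bibitem{FPST}
S.~Fomin, P.~Pylyavskyy, E.~Shustin, D.~Thurston: \emph{Morsifications and mutations}, J.~London Math.\ Soc.~(2)~\textbf{105} (2022), 2478--2554.

\bibitem{Gab}
D.~Gabai: \emph{The Murasugi sum is a natural geometric operation}, Contemp.\ Math.~\textbf{20} (1983), 131--143.

\bibitem{GL}
P.~Galashin, T.~Lam: \emph{Plabic links, quivers, and skein relations}, Algebr.\ Comb.~\textbf{7} (2024), no.~2, arXiv:2208.01175.

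\bibitem{GI}
W.~Gibson, M.~Ishikawa: \emph{Links of oriented divides and fibrations in link exteriors}, Osaka J.~Math.~\textbf{39} (2002), no.~3, 681--703.

\bibitem{Pos}
A.~Postnikov: \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Pre}
O.~Pretzel: \emph{On reorienting graphs by pushing down maximal vertices}, Order~\textbf{3} (1986), no.~2, 135--153.

\bibitem{Pro}
J.~Propp: \emph{Lattice structure for orientations of graphs}, arXiv:math/0209005.

\bibitem{Ru}
L.~Rudolph: \emph{Quasipositive plumbing (constructions of quasipositive knots and links.~V)}, Proc.\ Amer.\ Math.\ Soc.~\textbf{126} (1998), no.~1, 257--267.

\bibitem{STWZ}
V.~Shende, D.~Treumann, H.~Williams, E.~Zaslow: \emph{Cluster varieties from Legendrian knots}, Duke Math.~J.~\textbf{168} (2019), no.~15, 2801--2871.

\bibitem{Shi}
J.-Y.~Shi: \emph{The enumeration of Coxeter elements}, J.~Algebraic Combin.~\textbf{6} (1997), no.~2, 161--171.

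\bibitem{Sta}
J.~R.~Stallings: \emph{Constructions of fibred knots and links}, Proc.\ Sympos.\ Pure Math.~\textbf{32} (1978), Part~2, 55--60.

\end{thebibliography}
\end{document}
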